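\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\SE}{\Sigma^n_{k,d}}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Number of moduli by lines and conics]
{Number of moduli of plane curves with nodes and cusps: a proof by lines and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider irreducible complex plane curves of degree $n\geq 4$ and geometric genus
$g\geq n-2$ whose singularities are $k$ cusps and $d$ nodes. Galati proved that,
for small $k$, the variety of these curves has a component whose general member is
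geometrically linearly normal, with Brill--Noether map of maximal rank. If the
Brill--Noether number is not positive, this component has the expected number of
moduli. We give a short proof, in which the required curve is obtained by one
deformation of a union of lines and conics. The proof works for all
$k\leq\max(6,n-2)$, which includes Galati's range.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give an elementary proof of the main theorem of Galati \cite{Ga}
on the number of moduli of plane curves with nodes and cusps. We work over $\CC$,
and all cusps are ordinary. The reduced and irreducible plane curves of degree $n$
having $k$ cusps, $d$ nodes and no other singular point form a locally closed set
$V^n_{k,d}\subset\PP^{n(n+3)/2}$, whose closure we denote by $\SE$. Their geometric
genus is $g=\binom{n-1}{2}-k-d$. On each irreducible component $\Sigma$ of $\SE$,
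normalization defines a rational map
$$
\Pi_\Sigma:\Sigma\dashrightarrow\mathcal M_g.
$$
The dimension of its image is the \emph{number of moduli} of $\Sigma$. We write
$\rho=3n-2g-6$ for the Brill--Noether number.

\begin{definition}[\cite{Ga}]
A component $\Sigma$ of dimension $3n+g-1-k$, with $g\geq2$, has the \emph{expected
number of moduli} if its number of moduli is $\min(3g-3,\,3g-3+\rho-k)$.
\end{definition}

For $k=0$ the number of moduli is the expected one, by a theorem of Sernesi
\cite{Se}. His method is to find curves $\Gamma$ whose normalization $C$ has the
following two properties.
\begin{itemize}
\item[(A)] $h^0(C,\OO_C(1))=3$, that is, $\Gamma$ is geometrically linearly normal.
\item[(B)] The Brill--Noether map
$$
\mu_{0,C}:H^0(C,\OO_C(1))\otimes H^0(C,\omega_C(-1))\to H^0(C,\omega_C)
$$
has maximal rank.
\end{itemize}
Galati constructed such curves for $g\geq n-2$ with up to six cusps, or with about
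$n/3$ cusps if $g\geq 3n-9$. The exact statement is theorem \ref{galati} below. We
know of no proof of it other than the original one. In theorem \ref{main} we
reach the same conclusion whenever
$$
n\geq4,\qquad g\geq n-2,\qquad k\leq\max(6,n-2).
$$

Two observations make the proof short. First, (A) and (B) depend only on $n$ and on
the finite set $\Sing\Gamma$. So the induction can be carried out on finite sets of
points, where each rank estimate comes down to divisibility of polynomials.
Secondly, a tacnode can be deformed into a cusp. So the cusps can be produced at
the very end, from tangencies of lines and conics, and no cuspidal curve has to be
known in advance.

In section \ref{prel} we state the standard facts that we use and we discuss
earlier work. In section \ref{exist} we construct the unions of lines and conics,
together with suitable sets of their singular points (theorem \ref{arr}). In section
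\ref{fam} we relate these sets to the number of moduli (proposition
\ref{criterion}), we deform the curves (lemma \ref{deform}) and we deduce the main
theorem.

\section{Preliminaries}\label{prel}
\subsection{On singular plane curves and their deformations}\label{standard}
Let $S_m$ be the space of forms of degree $m$ in $x,y,z$. For a finite set
$Z\subset\PP^2$, let $I_m(Z)\subset S_m$ be the subspace of forms vanishing on $Z$.
We say that $Z$ is \emph{independent in degree $m$} if $I_m(Z)$ has codimension
$|Z|$. This property passes to subsets of $Z$ and to higher degrees. We use three
classical facts.

\emph{Dimension.} If $k<3n$, every component of $\SE$ has dimension $3n+g-1-k$ (see
\cite{Wa} or \cite[chapter VIII]{Za}).

\emph{Adjoint curves.} If $[\Gamma]\in V^n_{k,d}$ has normalization $C$ and singular
set $Z$, there are isomorphisms
\begin{equation}\label{adjoint}
I_{n-4}(Z)\simeq H^0(C,\omega_C(-1)),\qquad I_{n-3}(Z)\simeq H^0(C,\omega_C),
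\end{equation}
compatible with multiplication by linear forms (see \cite[appendix A]{ACGH}).

\emph{Versal deformations.} Let $X=\{F=0\}$ be a reduced plane curve of degree $n$.
We regard forms as functions on an affine chart containing $\Sing X$. For
$p\in\Sing X$, with local coordinates $u,v$, let
$$
T_p=\CC\{u,v\}/(F,F_u,F_v)
$$
be the Tjurina algebra. The ideal $(F,F_u,F_v)$ is unaffected by a change of
coordinates or by multiplication of $F$ by a unit. The germ $(X,p)$ has a
semiuniversal deformation, whose base $B_p$ is smooth with tangent space $T_p$. Near
$p$, the family $\{F+H=0\}$, $H\in S_n$, is induced by a holomorphic germ
$(S_n,0)\to B_p$, whose differential sends $H$ to its class in $T_p$ (see
\cite[section II.1]{GLS}).

\subsection{Earlier results on the number of moduli}\label{known}
The linear series of degree $n$ and dimension two on a smooth curve $C$ form a
projective scheme $G^2_n(C)$. At a complete series $|\OO_C(1)|$ its tangent space
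has dimension
\begin{equation}\label{tangent}
\rho+\dim\ker\mu_{0,C}=\dim\operatorname{coker}\mu_{0,C}
\end{equation}
(see \cite[proposition IV.4.1]{ACGH}). This is what links (A) and (B) to the number
of moduli. The result that we reprove is the following.

\begin{theorem}[Galati, {\cite[theorem 4.9]{Ga}}]\label{galati}
Let $n\geq4$ and $g=\binom{n-1}{2}-k-d\geq n-2$. Assume that
$k\leq 6+\lfloor (n-8)/3\rfloor$ if $g\geq 3n-9$ and $n\geq6$, and that $k\leq6$ in
all other cases. Then $\SE$ has a non-empty irreducible component whose general
member satisfies {\rm(A)} and {\rm(B)}. If $\rho\leq0$, this component has the
expected number of moduli $3g-3+\rho-k$.
\end{theorem}

The proof in \cite{Ga} begins with an existence theorem for geometrically
$t$-normal curves, $t=1,2,3$, which rests on Zariski's sextic with six cusps not on
a conic. It then treats four ranges of $g$. Two of them need Sernesi's maximal rank
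lemma \cite[lemma 2.3]{Se} and a case analysis of the cubics adjoint to septics of
genus $7$ and $8$. We use none of these results. For sextics with six cusps, where
$\rho>0$, the number of moduli is computed in \cite{Ga2}.

Several of our ingredients come from earlier work. Smoothing chosen singular points
of a reducible curve is Severi's method, and lemma \ref{deform} is an elementary
independence statement of the kind proved in \cite{GK}. Raising the degree by
attaching a line or a rational normal curve is Sernesi's technique \cite{Se} (see
also \cite{BBF}), and both lines and conics are attached in \cite{Ga}. Property (A)
and the surjectivity of $\mu_{0,C}$ are read from the ideal of the singular points
in \cite{AG} and \cite{Ga}. For general points of the plane, the maximal rank
property of definition \ref{gooddef} is well known (see \cite{GM}), and our lemma
\ref{add} is an instance of the Horace method \cite{Hi}. Configurations of
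bitangent conics, such as those we use in degrees $6$ and $7$, are studied in
\cite{Na} and \cite{Me}.

\section{On the existence of unions of lines and conics with tacnodes in good
position}\label{exist}
Let $n\geq4$, let $Z\subset\PP^2$ be a finite set which is independent in degree
$n-4$, and set
$$
a=\dim I_{n-4}(Z)=\binom{n-2}{2}-|Z|.
$$
The multiplication map
$$
\mu_Z:S_1\otimes I_{n-4}(Z)\to I_{n-3}(Z)
$$
goes from a space of dimension $3a$ to one of dimension $a+n-2$.

\begin{definition}\label{gooddef}
Such a set $Z$ is \emph{$n$-good}, or \emph{good of type $(n,a)$}, if $\mu_Z$ has
maximal rank.
\end{definition}

Maximal rank means injectivity if $2a\leq n-2$ and surjectivity if $2a\geq n-2$. It
is automatic if $a\leq1$. Being $n$-good is a Zariski open condition on tuples of
distinct points. Indeed, independence is open, and where it holds $\mu_Z$ is a map
of vector bundles.

\begin{lemma}\label{remove}
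If $Z$ is good of type $(n,a)$ with $2a\geq n-2$, then every subset of $Z$ is
$n$-good.
\end{lemma}
\begin{proof}
It is enough to remove one point $p$. Choose $F\in I_{n-4}(Z\setminus\{p\})$ and
$\ell\in S_1$, neither vanishing at $p$. Then
$I_{n-3}(Z\setminus\{p\})=I_{n-3}(Z)\oplus\CC\,\ell F$. Since $\mu_Z$ is surjective,
so is $\mu_{Z\setminus\{p\}}$.
\end{proof}

\begin{lemma}\label{add}
Let $Z$ be good of type $(n,a)$ with $2a\leq n-2$. Let $D$ be a line or a smooth
conic disjoint from $Z$, and let $Y\subset D$ be a finite set. Then $Z\cup Y$ is
good
\begin{itemize}
\item[(i)] of type $(n+1,a)$, if $D$ is a line and $|Y|=n-2$;
\item[(ii)] of type $(n+2,a+1)$, if $D$ is a conic and $|Y|=2n-4$;
\item[(iii)] of type $(n+1,a+1)$, if $D$ is a line, $|Y|=n-3$ and $2a=n-2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G$ be an equation of $D$, and put $e=\deg G$ and $m=n+e-4$. Thus $|Y|=em+1$ in
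case (i), and $|Y|=em$ in the other two cases. Forms of degree $m$ cut out on
$D\simeq\PP^1$ the complete series of degree $em$, so they take arbitrary values on
$Y$. Their values on $Z$ can then be adjusted by adding elements of $G\,S_{n-4}$.
Hence $Z\cup Y$ is independent in degree $m$. As $\dim S_m=\dim S_{n-4}+em+1$, we get
$$
\dim I_m(Z\cup Y)=a+em+1-|Y|.
$$
The multiples of $G$ in $I_m(Z\cup Y)$ form the $a$-dimensional subspace
$J=G\,I_{n-4}(Z)$. Multiplication is injective on $S_1\otimes J$, because $\mu_Z$ is
injective. This proves (i).

In the other two cases $I_m(Z\cup Y)=\CC F\oplus J$, where $G$ does not divide $F$.
Let $\ell\otimes F+\xi$, with $\ell\in S_1$ and $\xi\in S_1\otimes J$, lie in the
kernel of $\mu_{Z\cup Y}$. Then $\xi$ is determined by $\ell$. Moreover, the
irreducible form $G$ divides $\ell F$, so it divides $\ell$. In case (ii) this
forces $\ell=0$, and $\mu_{Z\cup Y}$ is injective. In case (iii) the kernel has
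dimension at most one. The source has dimension $3a+3$ and the target has dimension
$a+n=3a+2$, so $\mu_{Z\cup Y}$ is surjective.
\end{proof}

The lemma asks for no generality of $D$ or $Y$. We may therefore take $D$ tangent
to a given curve and put the points of contact in $Y$. By a \emph{tacnode} we mean
a singularity $v^2=u^4$, that is, two smooth branches with intersection multiplicity
two.

\begin{definition}
A reduced plane curve $X=D_1\cup\dots\cup D_s$ is \emph{admissible} if $D_1$ is a
smooth conic, each $D_i$ is a line or a smooth conic, the singular points of $X$ are
nodes or tacnodes, and each $D_i$ is tangent to $D_1\cup\dots\cup D_{i-1}$ at no
more than $2\deg D_i$ points.
\end{definition}

\begin{theorem}\label{arr}
Let $n\geq4$ and $0\leq a\leq\binom{n-2}{2}$, and put $\kappa(n)=\max(6,n-2)$. There
exist an admissible curve $X$ of degree $n$ and a good set $Z\subset\Sing X$ of type
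$(n,a)$ which contains at least $\min(|Z|,\kappa(n))$ tacnodes of $X$.
\end{theorem}
\begin{proof}
We may assume that $2a\leq n-1$. Indeed, by lemma \ref{remove}, the larger values of
$a$ are obtained from $a=\lfloor (n-1)/2\rfloor$ by removing points from $Z$, nodes
first.

\smallskip
\emph{Degrees $4$ and $5$.} Let $X$ be the union of a smooth conic and $n-2$ of its
tangent lines, and let $Z$ consist of $\binom{n-2}{2}-a$ of the points of contact.
This set is independent in degree $n-4$, since three points of a smooth conic are
not collinear. Either $a\leq1$, or $n=5$ and $Z$ is a single point, whose ideal is
generated by linear forms. So $Z$ is good.

\smallskip
\emph{Degree $6$.} For $\lambda\neq0,1$ consider the smooth conics
$$
Q_0:\ x^2+y^2=z^2,\qquad Q_1:\ \lambda x^2+y^2=z^2,\qquad Q_2:\ x^2+\lambda y^2=z^2.
$$
The conic $Q_0$ is tangent to $Q_1$ at $(0:\pm1:1)$ and to $Q_2$ at $(\pm1:0:1)$.
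Let $Z_0$ be the set of these four points. The space $I_2(Z_0)$ is spanned by $xy$
and $x^2+y^2-z^2$. These forms are coprime, so they satisfy no relation with linear
coefficients. Hence $Z_0$ is good of type $(6,2)$.

Take $\lambda=-1$ and $X=Q_0\cup Q_1\cup Q_2$. Then $Q_1$ and $Q_2$ are tangent at
$(1:\pm1:0)$, and $X$ is admissible with six tacnodes. No non-zero element of
$I_2(Z_0)$ vanishes at both points $(1:\pm1:0)$, so the six tacnodes are independent
in degree two. For $a=0,1,2$ we take for $Z$ all six of them, any five of them, and
$Z_0$, respectively.

\smallskip
\emph{Degree $7$, with $a=2$ or $3$.} Take $\lambda=1/3$. Now $Q_1$ and $Q_2$ meet
transversally, at the four points $(\pm\sqrt3:\pm\sqrt3:2)$. On the line
$L:\ x+y=2z$, putting $z=1$, the equations of $Q_0,Q_1,Q_2$ become
$$
2y^2-4y+3=0,\qquad (2y-1)^2=0,\qquad (2y-3)^2=0.
$$
Hence $X=Q_0\cup Q_1\cup Q_2\cup L$ is admissible, with two nodes and two tacnodes
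on $L$. Add to $Z_0$ these two tacnodes, together with both nodes if $a=2$ and with
one node if $a=3$. The resulting set contains six tacnodes, and it is good of type
$(7,a)$ by lemma \ref{add} (i) or (iii).

\smallskip
\emph{The remaining cases, by induction on $n\geq7$.} Take a pair $(X',Z')$ which
satisfies the theorem for the type $(n',a')$ given in the following table.
$$
\begin{array}{c|c|c|c}
 & (n',a') & D & \text{case of lemma \ref{add}}\\ \hline
2a\leq n-3 & (n-1,\,a) & \text{line} & \text{(i)}\\
2a=n-2 & (n-2,\,a-1) & \text{conic} & \text{(ii)}\\
2a=n-1 & (n-1,\,a-1) & \text{line} & \text{(iii)}
\end{array}
$$
In each row $n'\geq6$ and $2a'\leq n'-2$, and in the last two rows $2a'=n'-2$.

We choose the curve $D$, of degree $e=n-n'$, as follows. Let $Q=\{q=0\}$ be a conic
of $X'$. If $e=1$, let $D$ be a general tangent line to $Q$. If $e=2$, let $D$ be a
general member of the pencil $q+t\ell^2=0$, where $\ell$ is a general linear form.
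Then $D$ is smooth and simply tangent to $Q$ at $e$ points. It avoids $\Sing X'$ and
is transverse to the other components of $X'$. For $e=1$ this holds because only
finitely many tangents to $Q$ pass through a given point or touch another given
conic. For $e=2$ it follows from Bertini's theorem, since the pencil has no base
point on the other components. So $X=X'\cup D$ is admissible, and $X'\cap D$ consists
of $e$ tacnodes and $e(n'-2)$ nodes of $X$.

The cardinality of $Y$ required by lemma \ref{add} is $n'-2$, $2n'-4$ or $n'-3$,
which lies between $e$ and $e(n'-2)$. We can thus choose $Y\subset X'\cap D$ of this
cardinality and containing the $e$ new tacnodes. Then $Z=Z'\cup Y$ is good of type
$(n,a)$.

It remains to count tacnodes. We have
$$
|Z'|=\binom{n'-2}{2}-a'\geq\frac{(n'-2)(n'-4)}{2}\geq n'-2.
$$
So $Z'$ contains at least $n'-2$ tacnodes and $Z$ contains at least $n-2$. This is
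$\kappa(n)$ if $n\geq8$. If $n=7$, only $a\leq1$ was left. Then $Z'$ consists of five
or six tacnodes, and $Z$ contains at least six.
\end{proof}

\section{Families of plane curves with nodes and cusps having the expected number of
moduli}\label{fam}
We first show that one curve with a good singular set is enough.

\begin{proposition}\label{criterion}
Let $\Gamma$ be a reduced plane curve of degree $n\geq4$ whose singularities are $d$
nodes and $k<3n$ cusps. Suppose that $\Sing\Gamma$ is $n$-good. Then $\Gamma$ is
irreducible, and the general member of any component $\Sigma$ of $\SE$ through
$[\Gamma]$ satisfies {\rm(A)} and {\rm(B)}. If $\rho\leq0$, then $\Sigma$ has the
expected number of moduli $3g-3+\rho-k$.
\end{proposition}
\begin{proof}
Suppose that $\Gamma$ is the union of two curves of positive degrees $\alpha$ and
$\beta=n-\alpha$. They meet only at nodes, so their intersection scheme $W$ is a
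reduced subset of $\Sing\Gamma$. The Koszul resolution
$$
0\to\OO_{\PP^2}(-3)\to\OO_{\PP^2}(\alpha-3)\oplus\OO_{\PP^2}(\beta-3)
\to\mathcal I_W(n-3)\to0
$$
gives $h^1(\mathcal I_W(n-3))=1$. This is impossible, because $\Sing\Gamma$ is
independent in degree $n-3$. Hence $[\Gamma]\in V^n_{k,d}$.

Let $U\subset\Sigma\cap V^n_{k,d}$ be the set of curves whose singular set is
$n$-good. A small deformation of a node or a cusp has at most one singular point, so
the $k+d$ singular points move continuously on $V^n_{k,d}$. Thus the constructible
set $U$ is open in $\Sigma$ for the classical topology, and hence for the Zariski
topology. It contains $[\Gamma]$ and is invariant under $\mathrm{PGL}_3$.

Take a curve in $U$, with normalization $C$ and singular set $Z$. By
\eqref{adjoint},
$$
h^0(C,\omega_C(-1))=\binom{n-2}{2}-k-d=g-n+2,
$$
and the Riemann--Roch theorem gives (A). So $H^0(C,\OO_C(1))=S_1$, and
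\eqref{adjoint} identifies $\mu_{0,C}$ with $\mu_Z$. This gives (B).

Now let $\rho\leq0$, so that $g\geq3$. Since $3(g-n+2)=g-\rho\geq g$, the map
$\mu_{0,C}$ is surjective for every curve in $U$. By \eqref{tangent}, the series
$|\OO_C(1)|$ is one of the finitely many isolated points of $G^2_n(C)$. The series
determines the plane curve up to a projectivity, so each fibre of
$U\to\mathcal M_g$ is a finite union of $\mathrm{PGL}_3$-orbits. These orbits have
dimension $8$, since the stabilizer of the plane curve embeds in the finite group
$\operatorname{Aut}(C)$. The number of moduli is therefore
$$
\dim\Sigma-8=3n+g-9-k=3g-3+\rho-k.
$$
\end{proof}

Next we show that the singular points of an admissible curve can be deformed
independently.

\begin{lemma}\label{deform}
Let $X$ be an admissible curve of degree $n$, let $Z\subset\Sing X$, and let
$K\subset Z$ be a set of tacnodes. There is a family $X_t$ of plane curves of degree
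$n$, with $X_0=X$, with the following property. For small $t\neq0$, the singular
points of $X_t$ are exactly one cusp tending to each point of $K$ and one node
tending to each point of $Z\setminus K$.
\end{lemma}
\begin{proof}
We claim that the natural map
\begin{equation}\label{tjurina}
S_n\to\bigoplus_{p\in\Sing X}T_p
\end{equation}
is surjective. We argue by induction on the number of components, the case of one
component being trivial. Write $X=X'\cup D$, where $D$ is the last component. Let $F$
and $G$ be equations of $X'$ and $D$, and put $e=\deg D$. Then $\Sing X$ is the
disjoint union of $\Sing X'$ and the support of the scheme $W=\{F=G=0\}$.

At $p\in\Sing X'$ the form $G$ is a unit, so $X$ and $X'$ have the same Tjurina
algebra. At $p\in W$ there is a natural surjection $T_p\to\OO_{W,p}$, which is an
isomorphism if $p$ is a node. If $p$ is a tacnode, choose coordinates in which, up
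to units, $G=v$ and $F=v-u^2$. Then
$$
T_p=\CC\{u,v\}/(uv,\,2v-u^2)\simeq\CC[u]/(u^3),\qquad \OO_{W,p}\simeq\CC[u]/(u^2),
$$
and the kernel of $T_p\to\OO_{W,p}$ is the line spanned by the class of $F$.

We now reduce a given element of $\bigoplus T_p$ to zero by subtracting three forms
of degree $n$.
\begin{enumerate}
\item The scheme $W$ is a divisor of degree $e(n-e)\leq en$ on $D\simeq\PP^1$, so
$S_n\to H^0(\OO_W)$ is surjective. After subtracting a form, our element has image
zero in every $\OO_{W,p}$.
\item By induction, we can make it zero at the points of $\Sing X'$ by subtracting
$AG$ for some $A\in S_{n-e}$. Its images in the $\OO_{W,p}$ remain zero.
\item What is left is a scalar multiple of $F$ at each tacnode on $D$. There are at
most $2e\leq e^2+1=h^0(\OO_D(e))$ such points, so a form $B\in S_e$ can be given
arbitrary values at them. We finish by subtracting a suitable $BF$, whose class is
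zero at the points of $\Sing X'$ and at the nodes on $D$.
\end{enumerate}
This proves the claim.

By section \ref{standard}, the germ $(S_n,0)\to\prod_pB_p$ has differential
\eqref{tjurina}. It is therefore a submersion, and every arc through the origin of
$\prod_pB_p$ lifts to $S_n$. In other words, any one-parameter deformations of the
germs $(X,p)$ are realized simultaneously by a family $X_t$ of curves of degree $n$.
We choose the following ones.
$$
\begin{array}{c|c|c|c}
 & p\in K & p\in Z\setminus K & p\notin Z\\ \hline
\text{tacnode} & v^2=u^4+tu^3 & v^2=u^4+tu^2 & v^2=u^4+t\\
\text{node} & & v^2=u^2 & v^2=u^2+t
\end{array}
$$
For $t\neq0$, the curves in the three columns have exactly one cusp, exactly one
node and no singular point, respectively. Away from small neighbourhoods of the
points of $\Sing X$, the curve $X_t$ is smooth for small $t$.
\end{proof}

\begin{theorem}\label{main}
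Let $n\geq4$ and $k,d\geq0$ be integers such that
$$
g=\binom{n-1}{2}-k-d\geq n-2\qquad\text{and}\qquad k\leq\max(6,n-2).
$$
Then $\SE$ has a non-empty irreducible component $\Sigma$ whose general member has
normalization $C$ with $h^0(C,\OO_C(1))=3$ and $\mu_{0,C}$ of maximal rank. If
$\rho\leq0$, then $\Sigma$ has the expected number of moduli $3g-3+\rho-k$.
\end{theorem}
\begin{proof}
Take $X$ and $Z$ as in theorem \ref{arr}, with $a=g-n+2$. Then $|Z|=k+d$, and $Z$
contains a set $K$ of $k$ tacnodes. By lemma \ref{deform}, $X$ deforms to reduced
curves $X_t$ whose singularities are $k$ cusps and $d$ nodes, and $\Sing X_t$ tends
to $Z$. Since being $n$-good is an open condition, $\Sing X_t$ is $n$-good for small
$t\neq0$. As $k<3n$, proposition \ref{criterion} applies to $X_t$.
\end{proof}

Since $6+\lfloor (n-8)/3\rfloor\leq\max(6,n-2)$ for every $n$, theorem \ref{main}
contains theorem \ref{galati}.

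\begin{remark}
By the Riemann--Roch theorem, (A) implies $g\geq n-2$, so the bound on the genus is
optimal. The bound on $k$ is not. For example, if $n\geq6$ and $a=0$, the set built
in theorem \ref{arr} contains $n$ tacnodes, so for $g=n-2$ the proof allows any
$k\leq n$. For $n=k=6$ it produces Zariski's sextic with six cusps not on a conic.
\end{remark}

\begin{remark}
The choice of $Z_0$ in degree six matters. A set of four points, exactly three of
which are collinear, is independent in degree two but is not $6$-good: the conics
through it share a line, and this gives a relation with linear coefficients. This
position is allowed in the discussion of the case $(n,g)=(6,6)$ in \cite{Ga} and
should be excluded there. As theorem \ref{main} shows, the statement of theorem
\ref{galati} is not affected.
\end{remark}

\end{document}
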